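\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ent}{\mathbf{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Limits of the Selected-Entries Method for\\ Knapsack and $(\min,+)$-Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quadratic bound for approximating Knapsack was recently broken through subquadratic algorithms for 3SUM and $(\min,+)$-convolution. These algorithms hash the input and then compute selected outputs of a large power of a small bilinear identity. We formalize their cost and ask how much can be gained from a better identity. We prove that no identity, over any field, brings the cost below $n^{2\sqrt2-1-o(1)}$, where $2\sqrt2-1>1.828$. For identities that compute matrix products the limit is at least $n^{15/8-o(1)}$, even if $\omega=2$. For subset convolution, the source of the recent $O(n^{1.921})$ bound, it is at least $n^{1.91-o(1)}$, for every ground set and every family of output sets. These are unconditional limits on a method. They give neither a faster algorithm nor a lower bound for the problems themselves.
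\end{abstract}

\section{Introduction}
In the Knapsack problem, each item has a weight and a profit, and we look for a set of items of largest total profit whose total weight respects a given capacity. A fully polynomial-time approximation scheme (FPTAS) returns a feasible set whose profit is within a factor $1+\eps$ of the best one. Chen, Lian, Mao, and Zhang~\cite{CLMZ24} and, independently, Mao~\cite{Mao24} gave FPTASes that are nearly linear in the number of items and nearly quadratic in $1/\eps$. This was believed to be optimal, because a truly subquadratic FPTAS implies a truly subquadratic algorithm for $(\min,+)$-convolution~\cite{CMWW19,KPS17}.

That belief turned out to be wrong. Alman and Vassilevska Williams~\cite{AV26} found a truly subquadratic algorithm for 3SUM, and hence for $(\min,+)$-convolution. Moreover, a deterministic convolution algorithm with exponent $\rho$ yields an FPTAS with exponent $\rho$ in $1/\eps$~\cite{CLMZ26}. Progress on approximating Knapsack is therefore tied to progress on 3SUM, which is summarized in Table~\ref{table:3sum}. From now on, $n$ is the size of the 3SUM instance.

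\begin{table}[!ht]
\centering
\caption{Running times for integer 3SUM, and limits on the cost of selected-entries schemes (Definition~\ref{def:scheme}). Symbol (\dag) marks randomized algorithms.}
\label{table:3sum}
\begin{tabular}{lll}
\toprule
Bound & Bilinear problem & Reference\\
\midrule
$O(n^{1.9992})$ & thin matrix product & Alman and Vassilevska Williams~\cite{AV26}\\
$O(n^{1.965})$ \dag & subset convolution & Chan, Itakura, Ma, and Yu~\cite{CIMY26}\\
$O(n^{1.921})$ \dag & subset convolution & Carmel~\cite{Car26}\\
\midrule
cost $\geq n^{1.91-o(1)}$ & subset convolution, any output family & This paper\\
cost $\geq n^{15/8-o(1)}$ & matrix products, any identity & This paper\\
cost $\geq n^{2\sqrt2-1-o(1)}$ & any pattern, any identity & This paper\\
\bottomrule
\end{tabular}
\end{table}

The algorithms in the table share one idea. They take a Kronecker power of a bilinear identity of constant size, and perform only those multiplications on which some requested output depends. The identities used so far are very simple. In matrix multiplication, the exponent has been lowered from Strassen's $2.81$ to $9/4$~\cite{Ope26}, and the value $2$ remains possible. This suggests the following question.

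\begin{quote}
Can a better bilinear identity bring 3SUM, and with it the approximation of Knapsack, close to linear time, or at least to the exponent $3/2$?
\end{quote}

We answer it negatively for a class of schemes, defined in Section~\ref{sec:model}, which abstracts the cost analysis of~\cite{CIMY26,Car26} and allows an arbitrary identity.

\begin{theorem}\label{thm:main}
Every selected-entries scheme built from a Kronecker family has cost at least $n^{2\sqrt2-1-o(1)}$. If the patterns of the family are disjoint unions of matrix products, then the cost is at least $n^{15/8-o(1)}$.
\end{theorem}

The identity may be approximate, in the sense of border rank, and may be over any field. In particular, the theorem applies no matter what the value of $\omega$ is, and whether or not the asymptotic rank conjecture holds. For the identity behind the two best bounds in the table, we show that very little room is left.

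\begin{theorem}\label{thm:subset}
Every selected-entries scheme built from subset convolution has cost at least $n^{1.91-o(1)}$, whatever its ground set and its family of output sets.
\end{theorem}

These results fall short of determining the complexity of approximating Knapsack. They improve no running time, and they say nothing about algorithms outside the class. Section~\ref{sec:conclusion} lists the assumptions that an algorithm could drop in order to escape them.

\subsection{Technique Overview}
Let $\Phi(p)$ be, roughly, the number of multiplications needed when each output is requested with probability $p$. Hashing produces false positives. To keep them rare, a scheme whose outputs have $D$ terms each should work at density $p\approx D^{-1/2}$. The saving over quadratic time is then the factor by which $\Phi(p)$ falls below the total number of outputs.

\paragraph{Interpolating between Two Densities}
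Linear algebra bounds $\Phi$ at two densities. At $p=1$, every output costs a multiplication. At a much smaller density, the requested outputs still involve most input variables, and every such variable costs a multiplication. Neither bound is useful at the density that matters. In a Kronecker power, however, we can split the coordinates into two groups and apply one bound to each group. This shows that $\log\Phi$ lies essentially above the line segment joining the two bounds, as a function of $\log p$. Optimizing over the shape of the pattern gives $2\sqrt2-1$.

\paragraph{Shadows of Set Families}
In subset convolution, an output is a set, and it depends on one multiplication for each of its subsets. Consider the subsets of one fixed size. If a noticeable part of them are rarely shared, then the requested outputs pay for them separately. Otherwise almost all of them are needed, and a Kruskal--Katona argument shows that there are many. Choosing the size well gives $1.91$.

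\subsection{Further Related Work}
\paragraph{Selected Entries}
Computing selected entries faster than the whole product is the idea of~\cite{AV26}, which starts from an identity of Sch\"onhage~\cite{Sch81}. The reduction from 3SUM to subset convolution~\cite{BHKK07} is due to~\cite{CIMY26}, and the representation by random weights is due to~\cite{Car26}. The count of trials in Definition~\ref{def:scheme} is taken from the last two papers. Carmel also reports a formally verified bound with exponent about $1.9203$.

\paragraph{Barriers}
Limits of particular methods are well studied for matrix multiplication~\cite{AFL15,AV18,CVZ21}. Those results concern a fixed starting tensor or class of tensors. Here the starting identity is arbitrary, and the obstruction comes from taking powers and from the sparsity of the requests. The rank bounds that we use are the standard flattening bounds. Lemma~\ref{lem:entropy} is the entropy proof of Chao and Yu~\cite{CY24} for Lov\'asz's form of the Kruskal--Katona theorem.

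\subsection{Paper Outline}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model} defines the schemes. Section~\ref{sec:reduce} reduces both theorems to one inequality for $\Phi$. Section~\ref{sec:kronecker} proves this inequality for Kronecker families, and Section~\ref{sec:subset} proves it for subset convolution. Section~\ref{sec:conclusion} discusses what remains open.

\section{Notation}\label{sec:notation}
Logarithms are binary, and $a^+=\max\{a,0\}$. We write $H(a)=-a\log a-(1-a)\log(1-a)$ for the binary entropy function, and $\Ent(\cdot)$ for the entropy of a random variable. For an integer $m\geq 0$ and a real $d\geq m$, we let $\binom dm=d(d-1)\cdots(d-m+1)/m!$. By Stirling's formula, for $d>0$,
\begin{equation}\label{eq:stirling}
  \log\binom dm = d\,H(m/d)\pm O(\log(m+2)).
\end{equation}

Let $\F$ be a field. A \emph{pattern} consists of finite sets $X,Y,Z$ and bilinear forms
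\[
  M_z(f,g)=\sum_{x,y\,:\,(x,y,z)\in T}a_{xyz}\,f_x\,g_y \qquad (z\in Z),
\]
where $T\subseteq X\times Y\times Z$ is nonempty and every $a_{xyz}\in\F$ is nonzero. We require that any two coordinates of a triple in $T$ determine the third, and that every $z$ occurs in some triple. The elements of $Z$ are the \emph{outputs}. Convolutions, subset convolutions and matrix products are all patterns.

An \emph{identity} for bilinear forms $(M_z)_{z\in Z}$ is a system of equations
\begin{equation}\label{eq:identity}
  \sum_{r\in R}c_{r,z}\,u_r(f)\,v_r(g)=\lambda^hM_z(f,g)+O(\lambda^{h+1}) \qquad (z\in Z).
\end{equation}
Here $\lambda$ is an indeterminate, $h\geq0$ is an integer, $c_{r,z}\in\F[\lambda]$, and $u_r,v_r$ are nonzero linear forms over $\F[\lambda]$. Exact identities are the case in which $\lambda$ does not appear. We call $r\in R$ a \emph{product}, and we call $S(r)=\{z: c_{r,z}\neq0\}$ its \emph{support}. A set $Q\subseteq Z$ \emph{touches} $r$ if $Q\cap S(r)\neq\emptyset$. For $p\in(0,1]$, define
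\[
  \Phi(p)=\sum_{r\in R}\min\{1,\ p\,|S(r)|\}.
\]

\section{Computing Selected Entries}\label{sec:model}
We first recall how a pattern is used to solve 3SUM. Let $A,B,C$ be sets of $n$ integers. We want to find the elements $c\in C$ that lie in $A+B$.

Choose a modulus $U\geq n$. In one \emph{trial}, the elements of $X,Y,Z$ receive random labels modulo $U$, so that the labels of $x$ and $y$ add up to the label of $z$ for every $(x,y,z)\in T$. The variables $f_x$ and $g_y$ record the elements of $A$ and $B$ with the corresponding residues. An output is \emph{requested} if its label is the residue of an element of $C$, which happens with probability about $n/U$. The trial computes the products touched by the requested outputs, and from them the outputs themselves.

A trial covers at most $|T|$ of the $U^2$ pairs of residues, so about $U^2/|T|$ trials are needed to cover a given solution. A requested output also counts about $n^2|T|/(|Z|U^2)$ false positives, and a solution is certified only if there are none. If this number exceeds $1$, the inputs are subsampled by that factor, and the number of trials grows by the same factor, to $n^2/|Z|$.

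The work in one trial is measured by $\Phi$, for the following reason.

\begin{lemma}\label{lem:touch}
Let $Q\subseteq Z$ contain each output with probability $p$, and let these events be pairwise independent. For every $S\subseteq Z$,
\[
  \tfrac12\min\{1,p|S|\}\leq \Pr[Q\cap S\neq\emptyset]\leq\min\{1,p|S|\}.
\]
Hence the expected number of touched products is between $\Phi(p)/2$ and $\Phi(p)$.
\end{lemma}
\begin{proof}
The upper bound is the union bound. For the lower bound, assume $S\neq\emptyset$. The variable $|Q\cap S|$ has mean $\mu=p|S|$ and second moment at most $\mu+\mu^2$. By the Cauchy--Schwarz inequality, it is positive with probability at least $\mu/(1+\mu)\geq\frac12\min\{1,\mu\}$.
\end{proof}

Pairwise independence holds, for example, when the outputs are sets, $U$ is prime, and the label of a set is a uniform shift plus the sum of independent uniform weights of its elements. The discussion above motivates the next definition. All our theorems are statements about this definition.

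\begin{definition}\label{def:scheme}
A \emph{selected-entries scheme} specifies, for each $n$, a pattern with $|T|\leq n^{O(1)}$, an identity for this pattern, and a modulus $U$ with $n\leq U\leq n^{O(1)}$. Its \emph{cost} is
\[
  \max\left\{\frac{U^2}{|T|},\ \frac{n^2}{|Z|},\ 1\right\}\cdot\Phi\!\left(\frac nU\right).
\]
\end{definition}

Only multiplications are charged. Hashing, finding the requested outputs and evaluating all linear maps are free.

\paragraph{Kronecker Families}
Fix bilinear forms with finite index sets $X^\circ,Y^\circ,Z^\circ$, an identity for them, and a rational probability distribution on each index set. Let $k_0$ be a common denominator. For a multiple $k$ of $k_0$, let $X_k,Y_k,Z_k$ be the sets of strings of length $k$ whose letter frequencies are exactly these distributions.

Take the $k$-th Kronecker power of the forms and of the identity. Set the variables outside $X_k$ and $Y_k$ to zero, keep only the outputs in $Z_k$, and delete every product one of whose two linear forms has become zero. If the result is a pattern for every such $k$, we call the sequence a \emph{Kronecker family}. We write $T_k$, $R_k$ and $\Phi_k$ for its triples, its products and its function $\Phi$. For $k=0$ there is one triple and one product. A scheme is \emph{built from} the family if, for each $n$, it uses a member with $k=O(\log n)$.

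For example, start from the forms $f_0g_0$ and $(f_0+f_1)(g_0+g_1)-f_0g_0$, with the two evident products. Let the letter $1$ have frequency $\beta/2$ in $X_k$ and $Y_k$, and frequency $\beta$ in $Z_k$. The resulting patterns are subset convolutions.

\paragraph{Subset Convolution}
Let $k$ be even, and let $\cZ$ be any nonempty family of $k$-element subsets of a finite ground set. Let $X=Y$ consist of all subsets of the ground set of size $k/2$. For $S\in\cZ$,
\[
  M_S(f,g)=\sum_{\substack{I\subseteq S\\|I|=k/2}}f_I\,g_{S\setminus I}
  =\sum_{\substack{J\subseteq S\\ |J|\geq k/2}}(-1)^{|S\setminus J|}
   \Big(\sum_{I\subseteq J}f_I\Big)\Big(\sum_{I\subseteq J}g_I\Big),
\]
by inclusion--exclusion. There is one product for each set $J$ with $|J|\geq k/2$, and its support is $\{S\in\cZ: S\supseteq J\}$. A scheme is \emph{built from subset convolution} if it uses this pattern and identity with $k=O(\log n)$. The ground set and the family $\cZ$ may depend on $n$ in any way.

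\section{Reducing the Problem}\label{sec:reduce}
We measure all sizes by their exponents in base $n$. Consider a scheme, and let $x,z,\Delta\geq0$ be bounded functions of $n$ such that
\begin{equation}\label{eq:exponents}
  U=n^{1+x},\qquad |Z|=n^{z\pm o(1)},\qquad |T|=n^{z+\Delta\pm o(1)}.
\end{equation}
Thus outputs are requested with probability $n^{-x}$, and the average output has about $n^{\Delta}$ terms.

\begin{lemma}\label{lem:reduction}
Let $\kappa\in[0,\frac12]$ be a constant. If
\begin{equation}\label{eq:goal}
  \log_n\Phi(n^{-x})\geq(1-\kappa)z-\Big(x-\frac\Delta2\Big)^+-o(1),
\end{equation}
then the cost of the scheme is at least $n^{2-2\kappa-o(1)}$.
\end{lemma}
\begin{proof}
Let $m=\max\{2x-\Delta,\,0,\,z-2\}$. The first factor in Definition~\ref{def:scheme} is $n^{2-z+m\pm o(1)}$. Since $(x-\Delta/2)^+\leq m/2$, the exponent of the cost is, up to $o(1)$, at least
\[
  2-z+m+(1-\kappa)z-\frac m2=2-\kappa z+\frac m2\geq 2-\kappa z+\frac{(z-2)^+}2.
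\]
If $z\leq2$, this is at least $2-2\kappa$. If $z>2$, it equals $2-2\kappa+(\frac12-\kappa)(z-2)$, which is again at least $2-2\kappa$.
\end{proof}

It remains to prove~\eqref{eq:goal} with the right constant $\kappa$ in each case.

\section{Kronecker Families}\label{sec:kronecker}
Throughout this section we fix a Kronecker family. All indices $k$ and $\ell$ are multiples of $k_0$.

\subsection{Two Extreme Densities}
\begin{lemma}\label{lem:rank}
For every pattern, every identity for it and every $Q\subseteq Z$, the number of products touched by $Q$ is at least each of the following:
\begin{enumerate}[label={\normalfont(\roman*)}]
  \item $|Q|$;
  \item the number of $x\in X$ that occur in a triple $(x,y,z)\in T$ with $z\in Q$.
\end{enumerate}
The analogue of {\normalfont(ii)} holds for $Y$.
\end{lemma}
\begin{proof}
Restrict~\eqref{eq:identity} to $z\in Q$. Only touched products contribute to the left side. Arrange the coefficients of both sides as matrices, with rows indexed by $z$ and columns by $(x,y)$. Each product contributes a matrix of rank at most one over $\F(\lambda)$. The right side has the form $\lambda^h(M+\lambda M')$, where $M$ is the matrix of the pattern and $M'$ has polynomial entries. A nonzero minor of $M$ remains nonzero in $M+\lambda M'$. So the number of touched products is at least the rank of $M$.

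The rows of $M$ are nonzero. They have disjoint supports, because $(x,y)$ determines $z$. Hence $M$ has rank $|Q|$, which proves (i).

For (ii), index the rows by $x$ and the columns by $(y,z)$. The rows have disjoint supports because $(y,z)$ determines $x$, so the rank is the number of nonzero rows.
\end{proof}

\begin{lemma}\label{lem:extreme}
For every $k$ and every $p\in(0,1]$,
\[
  \Phi_k(1)\geq|Z_k|\qquad\text{and}\qquad \Phi_k(p)\geq\tfrac12\min\{|X_k|,\ p\,|T_k|\}.
\]
The second bound also holds with $Y_k$ in place of $X_k$.
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{lem:rank}(i) with $Q=Z_k$.

For the second, note that permutations of the $k$ coordinates preserve $T_k$ and act transitively on $X_k$. So every $x\in X_k$ lies in exactly $|T_k|/|X_k|$ triples. These triples have distinct outputs, because $(x,z)$ determines $y$. Let $Q$ contain each output independently with probability $p$. By Lemma~\ref{lem:touch}, each $x$ is counted in Lemma~\ref{lem:rank}(ii) with probability at least $\frac12\min\{1,p|T_k|/|X_k|\}$. Summing over $x$, the expected number of touched products is at least $\frac12\min\{|X_k|,p|T_k|\}$. This expectation is at most $\Phi_k(p)$, again by Lemma~\ref{lem:touch}.
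\end{proof}

\subsection{Interpolating between Them}
The next lemma is where the product structure of the identity enters.

\begin{lemma}\label{lem:super}
For all $k,\ell$ and all $p,p'\in(0,1]$, we have $\Phi_{k+\ell}(pp')\geq\Phi_k(p)\,\Phi_\ell(p')$.
\end{lemma}
\begin{proof}
Concatenation maps $X_k\times X_\ell$ injectively into $X_{k+\ell}$, and likewise for $Y$ and $Z$. Let $r\in R_k$ and $r'\in R_\ell$. The coefficients of the concatenated product $rr'$ on concatenated strings are products of coefficients of $r$ and $r'$. Since $\F[\lambda]$ has no zero divisors, both linear forms of $rr'$ are nonzero after the restriction, so $rr'\in R_{k+\ell}$. For the same reason, $S(rr')\supseteq S(r)\times S(r')$. Therefore
\[
  \min\{1,pp'|S(rr')|\}\geq\min\{1,p|S(r)|\}\cdot\min\{1,p'|S(r')|\}.
\]
Distinct pairs $(r,r')$ give distinct products, and summing over all pairs proves the lemma.
\end{proof}

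The sequences $|X_k|$, $|Y_k|$, $|Z_k|$ and $|T_k|$ are supermultiplicative and grow at most exponentially. By Fekete's lemma, there are constants $\xi,\eta,\zeta,\tau\geq0$ such that
\[
  |X_k|=2^{\xi k\pm o(k)},\quad |Y_k|=2^{\eta k\pm o(k)},\quad
  |Z_k|=2^{\zeta k\pm o(k)},\quad |T_k|=2^{\tau k\pm o(k)}.
\]
By symmetry we may assume $\xi\geq\eta$. Every variable and every output lies in a triple, so $\tau\geq\xi$ and $\tau\geq\zeta$. Also $|T_k|\leq|X_k||Y_k|$, so $\tau\leq2\xi$.

Suppose that the scheme uses the $k$-th member of the family. Put
\[
  z=\frac{\zeta k}{\log n},\qquad \Delta=\frac{(\tau-\zeta)k}{\log n},\qquad
  \nu=\frac{(\tau-\xi)k}{\log n}.
\]
Since $k=O(\log n)$, these values satisfy~\eqref{eq:exponents}. Moreover, $|X_k|=n^{z+\Delta-\nu\pm o(1)}$, and $\tau\leq 2\xi$ gives
\begin{equation}\label{eq:shape}
  2\nu\leq z+\Delta.
\end{equation}

\begin{lemma}\label{lem:interpolate}
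If $x\geq\nu$, then $\log_n\Phi_k(n^{-x})\geq z+\Delta-x-o(1)$. If $x<\nu$, then
\[
  \log_n\Phi_k(n^{-x})\geq z-\theta x-o(1),\qquad\text{where }\theta=1-\frac\Delta\nu.
\]
\end{lemma}
\begin{proof}
The first claim follows directly from the second bound of Lemma~\ref{lem:extreme}.

Now let $x<\nu$ and $a=x/\nu$. Let $\ell$ be the largest multiple of $k_0$ that is at most $ak$. Then both $|X_\ell|$ and $n^{-x}|T_\ell|$ are $n^{a(z+\Delta-\nu)\pm o(1)}$, and $|Z_{k-\ell}|=n^{(1-a)z\pm o(1)}$. The error terms are uniform, because $\ell$ and $k-\ell$ are $O(\log n)$. By Lemmas~\ref{lem:super} and~\ref{lem:extreme},
\[
  \Phi_k(n^{-x})\geq\Phi_\ell(n^{-x})\,\Phi_{k-\ell}(1)
  \geq n^{a(z+\Delta-\nu)+(1-a)z-o(1)}.
\]
The exponent equals $z-a(\nu-\Delta)-o(1)=z-\theta x-o(1)$.
\end{proof}

\subsection{Putting Things Together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify~\eqref{eq:goal}. If $x\geq\nu$, or if $x<\nu$ and $\theta\leq0$, then Lemma~\ref{lem:interpolate} gives~\eqref{eq:goal} for every $\kappa\geq0$. So assume that $x<\nu$ and $0<\theta\leq1$. Since $\Delta=(1-\theta)\nu$,
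\[
  \theta x\leq\frac{\theta\Delta}2+\Big(x-\frac\Delta2\Big)^+
  =\frac{\theta(1-\theta)\nu}2+\Big(x-\frac\Delta2\Big)^+.
\]
By Lemma~\ref{lem:interpolate}, it suffices to show that $\theta(1-\theta)\nu\leq2\kappa z$.

Inequality~\eqref{eq:shape} says that $z\geq(1+\theta)\nu$. Hence
\[
  \theta(1-\theta)\nu\leq\frac{\theta(1-\theta)}{1+\theta}\,z
  =\Big(3-(1+\theta)-\frac2{1+\theta}\Big)z\leq(3-2\sqrt2)\,z.
\]
So~\eqref{eq:goal} holds with $2\kappa=3-2\sqrt2$. By Lemma~\ref{lem:reduction}, the cost is at least $n^{2\sqrt2-1-o(1)}$.

Now suppose that every pattern of the family is a disjoint union of matrix products. In the product of an $a\times b$ matrix and a $b\times c$ matrix, each variable of the first matrix lies in $c$ triples, each variable of the second lies in $a$ triples, and there are $ac$ outputs. Therefore
\[
  \frac{|T_k|}{|X_k|}\cdot\frac{|T_k|}{|Y_k|}\leq|Z_k|.
\]
Together with $\xi\geq\eta$, this gives $2(\tau-\xi)\leq\zeta$, that is, $\nu\leq z/2$. Then $\theta(1-\theta)\nu\leq z/8$, so we may take $2\kappa=1/8$. The cost is at least $n^{15/8-o(1)}$.
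\end{proof}

\section{Subset Convolution}\label{sec:subset}
Let $\cZ$ be the family of $k$-element output sets. We may assume $k\geq2$. Let $d\geq k$ be the real number with $\binom dk=|\cZ|$. It need not be the size of the ground set. Put
\[
  \beta=\frac kd,\qquad z=\frac{d\,H(\beta)}{\log n},\qquad \Delta=\frac k{\log n}.
\]
Each output has $\binom k{k/2}$ terms and $k=O(\log n)$, so~\eqref{eq:stirling} shows that these values satisfy~\eqref{eq:exponents}.

\subsection{Shadows of Random Subfamilies}
We include the proof of the following lemma of~\cite{CY24}, since we need its entropy form.

\begin{lemma}\label{lem:entropy}
Let $1\leq m\leq k$. Let $S$ be uniform in $\cZ$, and let $J$ be a uniform $m$-element subset of $S$. Then $\Ent(J)\geq\log\binom dm$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_k$ be the elements of $S$ in uniformly random order, and let
\[
  s_j=2^{\Ent(v_j\mid v_1,\ldots,v_{j-1})}.
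\]
We claim that $s_j\geq s_{j+1}+1$ for $j<k$. Using an independent coin, let $w=v_j$ with probability $\pi=1/(s_{j+1}+1)$, and let $w=v_{j+1}$ otherwise. Given $v_1,\ldots,v_{j-1}$, the variables $w$ and $v_j$ have the same distribution. Given $v_1,\ldots,v_j$, the value of $w$ reveals the coin, since $v_{j+1}\neq v_j$. Thus
\[
  \log s_j=\Ent(w\mid v_1,\ldots,v_{j-1})\geq\Ent(w\mid v_1,\ldots,v_j)
  =H(\pi)+(1-\pi)\log s_{j+1}=\log(s_{j+1}+1).
\]
This proves the claim. It follows that $s_j+j-1$ is non-increasing in $j$.

By the chain rule, $s_1\cdots s_k=k!\,|\cZ|=d(d-1)\cdots(d-k+1)$. If $s_m+m-1\geq d$, then $s_j\geq d-j+1$ for all $j\leq m$. Otherwise $s_j<d-j+1$ for all $j\geq m$. In both cases,
\[
  s_1\cdots s_m\geq d(d-1)\cdots(d-m+1).
\]
Finally, $J$ is distributed as $\{v_1,\ldots,v_m\}$, and the order of these elements is uniform given the set. Hence $\Ent(J)=\log(s_1\cdots s_m/m!)$.
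\end{proof}

\begin{lemma}\label{lem:shadow}
For every integer $i$ with $0\leq i\leq k/2$ and every $p\in(0,1]$,
\[
  \Phi(p)\geq n^{-o(1)}\cdot\min\left\{\binom d{k-i},\ \ p\,|\cZ|\binom ki\right\}.
\]
\end{lemma}
\begin{proof}
We count only the products indexed by sets $J$ of size $k-i$. Let $\deg(J)$ be the number of sets in $\cZ$ that contain $J$, and let $\cH$ be the family of those $J$ with $\deg(J)\geq1/p$. Then
\[
  \Phi(p)\geq|\cH|+p\sum_{J\notin\cH}\deg(J).
\]
Choose $J$ at random as in Lemma~\ref{lem:entropy}, with $m=k-i$, and let $\sigma=\Pr[J\notin\cH]$. The second term above equals $\sigma p|\cZ|\binom ki$. If $\sigma\geq1/\log n$, we are done.

Otherwise $\cH$ is nonempty. The variable $J$ takes at most $|\cZ|2^k\leq n^{O(1)}$ values. Conditioning on whether $J\in\cH$ gives
\[
  \Ent(J)\leq1+\log|\cH|+\sigma\cdot O(\log n)\leq\log|\cH|+O(1).
\]
By Lemma~\ref{lem:entropy}, $|\cH|=\Omega\big(\binom d{k-i}\big)$.
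\end{proof}

\subsection{Choosing the Level}
\begin{lemma}\label{lem:numeric}
Let $\kappa=0.045$. For every $\beta\in(0,1]$ there is a $\gamma\in[0.045,0.12]$ such that
\begin{enumerate}[label={\normalfont(\roman*)}]
  \item $H((1-\gamma)\beta)\geq(1-\kappa)H(\beta)$, and
  \item $\frac12-H(\gamma)\leq\kappa H(\beta)/\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\beta\geq0.6$, take $\gamma=0.12$. Then $\frac12\leq(1-\gamma)\beta\leq\beta$, which gives (i), and $H(\gamma)>\frac12$, which gives (ii).

For smaller $\beta$ we use two monotonicity facts. First, $H(\beta)/\beta$ is decreasing, by concavity. Second, for fixed $\gamma$, the ratio $H((1-\gamma)\beta)/H(\beta)$ is increasing in $\beta$. To see this, let
\[
  e(\beta)=\frac{\beta H'(\beta)}{H(\beta)}=1-\frac{-\log(1-\beta)/\beta}{H(\beta)/\beta}.
\]
The last fraction has an increasing numerator and a decreasing denominator, so $e$ is decreasing. The logarithmic derivative of the ratio is $(e((1-\gamma)\beta)-e(\beta))/\beta$, which is therefore nonnegative.

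On an interval $[\beta_1,\beta_2]$, it thus suffices to check (i) at $\beta_1$ and (ii) at $\beta_2$. The following table does so. In the first row, (i) holds for all $\beta$ by concavity, because $\gamma=\kappa$.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$\beta_1$ & $\beta_2$ & $\gamma$ & $H((1-\gamma)\beta_1)/H(\beta_1)$ & $\frac12-H(\gamma)$ & $\kappa H(\beta_2)/\beta_2$\\
\midrule
$0$    & $0.06$ & $0.045$ & ---       & $<0.236$ & $>0.245$\\
$0.06$ & $0.17$ & $0.06$  & $>0.9558$ & $<0.173$ & $>0.174$\\
$0.17$ & $0.28$ & $0.07$  & $>0.957$  & $<0.135$ & $>0.137$\\
$0.28$ & $0.60$ & $0.09$  & $>0.957$  & $<0.064$ & $>0.072$\\
\bottomrule
\end{tabular}
\end{center}
This covers all $\beta\in(0,0.6]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Take $\kappa$ and $\gamma$ from Lemma~\ref{lem:numeric}, and let $i=\lfloor\gamma k\rfloor$. The number $(k-i)/d$ lies between $(1-\gamma)\beta$ and $\beta$. By the concavity of $H$ and part (i) of that lemma, $H((k-i)/d)\geq(1-\kappa)H(\beta)$. Hence~\eqref{eq:stirling} gives
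\[
  \binom d{k-i}\geq n^{(1-\kappa)z-o(1)}.
\]
Part (ii) says that $\Delta H(\gamma)\geq\Delta/2-\kappa z$. Since $\binom ki\geq n^{\Delta H(\gamma)-o(1)}$, we obtain
\[
  n^{-x}|\cZ|\binom ki\geq n^{(1-\kappa)z-(x-\Delta/2)-o(1)}.
\]
Now Lemma~\ref{lem:shadow} with $p=n^{-x}$ yields~\eqref{eq:goal} for $\kappa=0.045$. By Lemma~\ref{lem:reduction}, the cost is at least $n^{1.91-o(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that replacing the identity in a selected-entries scheme cannot lower the exponent below $2\sqrt2-1$, and that replacing the set system in subset convolution cannot lower it below $1.91$. We do not know whether any Kronecker family attains $2\sqrt2-1$.

An algorithm could escape Theorem~\ref{thm:main} in several ways.
\begin{itemize}
  \item It could use an identity that is not a Kronecker power, or use different identities for different parts of the computation. Lemma~\ref{lem:super} may then fail.
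  \item It could make the requested outputs strongly correlated.
  \item It could skip products that vanish because the inputs are sparse.
  \item It could handle false positives with fewer trials.
  \item For $(\min,+)$-convolution, it could avoid the reduction to 3SUM altogether.
\end{itemize}
Whether one of these leads to an FPTAS for Knapsack with exponent below $2\sqrt2-1$ remains open.

\end{document}
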